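\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Crossover of Coulomb Blockade Peaks in a Strongly Coupled
Double Quantum Dot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the linear conductance of two large quantum dots joined by a
single-mode constriction with a small reflection coefficient ${\cal R}$.
The heights and shapes of the Coulomb blockade peaks are found to all orders
in ${\cal R}E_C/T$ and for any asymmetry of the dots. The solution rests on
an identity that reduces the shake-up of the spin mode at finite temperature
to two scalar Fredholm determinants. It connects the known $T^{1/4}$ and
$T^{5/4}$ laws and fixes the amplitude of the latter. Symmetric dots never
reach the $T^{5/4}$ regime. Their peaks follow a $T^{3/8}$ law, whose
amplitude we find in closed form, and are skewed by a ground state
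degeneracy $\sqrt2$.
\end{abstract}

\maketitle

An electron that tunnels into a small conductor has to displace the other
electrons \cite{GrabDev}. If the conductor consists of two quantum dots
joined by a narrow constriction, part of the added charge must flow from one
dot to the other. This flow shakes up the Fermi sea and suppresses tunneling
at temperatures below the charging energy $E_C$. The Coulomb blockade peaks
of a double dot \cite{Waugh} therefore carry two kinds of information. Their
positions measure the ground state energy \cite{MGB1,Golden}, while their
heights and shapes measure the dynamics of the constriction.

Matveev, Glazman, and Baranger \cite{MGB1} solved the dynamical problem for
a reflectionless constriction, ${\cal R}=0$. They found peaks of the form
$T^\gamma F_\gamma(x)$, where $x$ is the detuning from the peak in units of
temperature,
\begin{equation}
F_\gamma(x)=\frac{\left|\Gamma\left(1+\frac\gamma2+\frac{ix}{2\pi}\right)
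\right|^2}{\Gamma(2+\gamma)\cosh(x/2)},
\label{F}
\end{equation}
and $\gamma=1/4$ for symmetric dots. In a second paper \cite{MGB2} they
showed that any reflection invalidates this result at
$T\sim{\cal R}E_C$. At much lower temperatures, provided the spin mode of
the constriction is pinned both before and after the tunneling event, they
obtained the exponent $5/4$ for nearly symmetric dots. They did not
calculate the prefactor of this law or the conductance between the two
limits.

The difficulty is that tunneling changes abruptly the strength of a relevant
perturbation. Quenches of this kind have since been studied at zero
temperature, where form factor series \cite{Lesage,Vasseur} and the overlap
of the two ground states \cite{Lukyanov} are known. The linear conductance,
however, involves times of order $1/T$ and requires a solution at finite
temperature. To our knowledge none has been given.

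In this paper we find that solution. The conductance at all values of
${\cal R}E_C/T$ and at any asymmetry is given by Eqs.~(\ref{Gi}) and
(\ref{main})--(\ref{kappa}). From it we derive the low-temperature laws
(\ref{Gsame})--(\ref{Gsym}) with their amplitudes.

We use the model of Refs.~\cite{MGB1,MGB2}, with $\hbar=k_B=1$ and
$\beta=1/T$. Dots with $N_1$ and $N_2$ electrons have the electrostatic
energy
\begin{equation}
U=E_C({\cal N}-2X)^2+\tilde E_C(N_1-N_2+\lambda{\cal N}-\alpha X)^2 .
\label{U}
\end{equation}
Here ${\cal N}=N_1+N_2$, $X$ is the dimensionless gate voltage, and
$\lambda$ and $\alpha$ describe the asymmetry. The level spacing is
neglected, and the conductances $G_l$ and $G_r$ of the junctions to the
leads are treated in lowest order. Our results are exact in the limit
${\cal R}\to0$, $T/E_C\to0$ at fixed ${\cal R}E_C/T$, with
$\tilde E_C\sim E_C$.

Let $n_l$ and $n_r$ count the electrons that have entered from the leads.
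Let $Q=Q_\uparrow+Q_\downarrow$ count those that have crossed the
constriction from left to right, and put $Q_s=Q_\uparrow-Q_\downarrow$. The
second term of Eq.~(\ref{U}) is then $4\tilde E_C(Q-Q^*)^2$, where
\begin{equation}
Q^*=q_ln_l+q_rn_r-\frac{\alpha X}{2},\qquad q_{l,r}=\frac{\lambda\pm1}{2}.
\end{equation}
At ${\cal R}=0$ the fields $Q-Q^*$ and $Q_s$ are Gaussian, with propagators
$1/\pi(|\omega|+\omega_c)$ and $1/\pi|\omega|$, where
$\omega_c=8\tilde E_C/\pi$. Reflection adds the term \cite{Matveev,MGB2}
\begin{equation}
H'=-\frac{2D}{\pi}\sqrt{\cal R}\,\cos(\pi Q-\phi_0)\cos\pi Q_s ,
\label{back}
\end{equation}
where $D$ is the bandwidth and $\phi_0$ is the reflection phase.

We first eliminate the charge mode, following
Refs.~\cite{Matveev,Furusaki,MGB2}. An electron entering through junction
$i=l,r$ shifts $Q^*$ by $q_i$. A shift lasting an imaginary time
$\tau\gg1/\omega_c$ costs the action
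\[
q_i^2\int_0^\infty\frac{(1-\cos\omega\tau)\,d\omega}
{\omega(1+\omega/\omega_c)}\simeq\gamma_i\ln\Omega\tau .
\]
Here $\gamma_i=q_i^2$, $\Omega=e^{\bf C}\omega_c$, and ${\bf C}$ is Euler's
constant \cite{scale}. At finite temperature $\tau$ is replaced by
$\sin(\pi T\tau)/\pi T$. The charge adjusts to $Q^*$ within a time
$1/\omega_c$, which is negligible in our limit. We may therefore replace
$e^{i\pi(Q-Q^*)}$ in Eq.~(\ref{back}) by its average $\sqrt{\Omega/D}$.

Near a peak only two values of ${\cal N}$ matter. We label the states before
and after the electron enters by $j=0$ and $j=1$. In these states the spin
mode has the Hamiltonians
\begin{equation}
H_j=H_s-\frac{h_j\sigma}{\sqrt{2\pi}},\qquad
\sigma=\sqrt{2D}\cos\pi Q_s,
\label{Hj}
\end{equation}
where $H_s$ describes the free mode and
\begin{equation}
h_0=\sqrt{\Gamma_*}\cos\phi,\qquad
h_1=\sqrt{\Gamma_*}\cos(\phi-\pi q_i).
\label{h}
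\end{equation}
Here $\Gamma_*=4{\cal R}\Omega/\pi$, and $\phi=\phi_0-\pi Q^*$ is evaluated
in state 0. The problem thus has two energy scales, $\Gamma_j=h_j^2$. Since
$q_l-q_r=1$, the two junctions have opposite signs of $h_1$.

The response of the spin mode to tunneling is described by
\begin{equation}
Z(\tau)=\frac{{\rm Tr}\,[e^{-(\beta-\tau)H_0}e^{-\tau H_1}]}
{{\rm Tr}\,e^{-\beta H_s}} .
\label{Z}
\end{equation}
It is convenient to remove the shifts $E_j$ of the ground state energies and
to define ${\cal Z}(\tau)=e^{(\beta-\tau)E_0+\tau E_1}Z(\tau)$,
$z_0={\cal Z}(0)$, and $z_1={\cal Z}(\beta)$. These shifts only determine
the known gate voltage $X^*$ at which the two ground states cross
\cite{MGB1,Golden}. With $x=4E_C(X^*-X)/T$, the operator that adds an
electron through junction $i$ has the correlator
\[
K_i(\tau)=\left[\frac{\pi T}{\Omega\sin\pi T\tau}\right]^{\gamma_i}
\frac{e^{-xT\tau}{\cal Z}(\tau)}{z_0+z_1e^{-x}} .
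\]
The golden rule gives the renormalized conductance of this junction as
${\cal G}_i=\frac{\pi}{2}TG_i\int dt\,K_i(\frac\beta2+it)/\cosh^2\pi Tt$,
and the two junctions add in series \cite{Furusaki,MGB2}. Thus
$G={\cal G}_l{\cal G}_r/({\cal G}_l+{\cal G}_r)$, with
\begin{align}
{\cal G}_i={}&\frac{G_i\,(\pi T/\Omega)^{\gamma_i}}
{2(z_0e^{x/2}+z_1e^{-x/2})}\nonumber\\
&\times\int_{-\infty}^\infty du\,
\frac{e^{-ixu/\pi}}{\cosh^{2+\gamma_i}u}\,
{\cal Z}\!\left(\frac\beta2+\frac{iu}{\pi T}\right).
\label{Gi}
\end{align}
At ${\cal R}=0$ we have ${\cal Z}=1$, and the integral equals
$2^{1+\gamma_i}F_{\gamma_i}(x)\cosh(x/2)$. This gives the result of
Ref.~\cite{MGB1},
${\cal G}_i=\frac12G_i(2\pi T/\Omega)^{\gamma_i}F_{\gamma_i}(x)$.

We now calculate $Z(\tau)$ for arbitrary $h_0$, $h_1$, and $T$. The operator
$\sigma$ is the product of a local Majorana fermion $\xi$ and a free chiral
Majorana field \cite{Matveev}. Integrating out the latter leaves the action
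$\frac12\int\xi(\partial+hMh)\xi$ on antiperiodic functions of
$s\in(0,\beta)$. Here $h(s)=h_1$ for $s<\tau$ and $h(s)=h_0$ for $s>\tau$.
The operator $M$ is the convolution with $-T/\sin\pi Ts$, and it multiplies
$e^{i\omega s}$ by $i\,{\rm sgn}\,\omega$. We include in $M$ a cutoff factor
$c=e^{-|\omega|/\Lambda}$, with $\Lambda\sim\Omega$, so that all
determinants are well defined. Then
\begin{equation}
Z^2=\det(1+MhLh),
\label{Z2}
\end{equation}
where $L=\partial^{-1}$ has the kernel $\frac12{\rm sgn}(s-s')$.

Two observations reduce Eq.~(\ref{Z2}) to a convolution problem. The first
concerns the reflection $s\to\tau-s$. Both $M$ and $hLh$ are real and
antisymmetric, and both interchange even and odd functions. The operator in
Eq.~(\ref{Z2}) thus consists of an even and an odd block. Transposition and
the rule $\det(1+AB)=\det(1+BA)$ show that the two blocks have the same
determinant. Like $Z$, it is entire in $h_0$ and $h_1$ and equals 1 at the
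origin. Hence
\begin{equation}
Z={\det}_+(1+MhLh)={\det}_-(1+MhLh),
\label{blocks}
\end{equation}
where $+$ and $-$ denote the even and odd blocks.

The second observation is that $hLh$ differs from $Lh^2$ by an operator of
rank two. Let $\chi_1$ and $\chi_0$ be the indicator functions of $(0,\tau)$
and $(\tau,\beta)$. Comparison of the kernels gives
\begin{equation}
hLh=Lh^2+\frac{h_0-h_1}{2}
\Big(h_1|\chi_0\rangle\langle\chi_1|+h_0|\chi_1\rangle\langle\chi_0|\Big).
\label{rank}
\end{equation}
The function $\chi_1$ is even, while $\chi_0$ is odd because of
antiperiodicity. Each block therefore receives a perturbation of rank one.
With $D_\pm={\det}_\pm(1+MLh^2)$, Eq.~(\ref{blocks}) becomes
\begin{equation}
Z=D_++(h_0h_1-\Gamma_1)W_+=D_-+(\Gamma_0-h_0h_1)W_- .
\label{two}
\end{equation}
Here $W_+=\frac12D_+\langle\chi_1|(1+MLh^2)^{-1}M|\chi_0\rangle$, and $W_-$
is given by the same expression with $D_+\to D_-$ and
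$\chi_0\leftrightarrow\chi_1$. The inverse exists because $ML=c/|\omega|$
and $h^2$ are nonnegative.

The matrix elements need not be evaluated. The quantities $D_\pm$ and
$W_\pm$ depend only on $\Gamma_0$ and $\Gamma_1$, whereas Eq.~(\ref{two})
holds for {\it both} signs of $h_0h_1$. Its part odd in $h_0h_1$ requires
$W_-=-W_+$. The even part then gives
$W_+=(D_--D_+)/(\Gamma_0-\Gamma_1)$. Substituting back, we find
\begin{equation}
Z=\frac{h_0D_++h_1D_-}{h_0+h_1}.
\label{identity}
\end{equation}
The cases $h_0h_1=0$ and $\Gamma_0=\Gamma_1$ follow by continuity.

It remains to remove the cutoff and to continue to complex $\tau$. Put
$\delta=\Gamma_1-\Gamma_0$ and write
\[
1+MLh^2=(1+\Gamma_0ML)(1+\delta\,g\chi_1),
\]
where $g$ is the convolution with eigenvalues $c/(|\omega|+\Gamma_0c)$. In
either block the first factor has the determinant
$\prod_{\omega_n>0}(1+\Gamma_0c/\omega_n)$, where $\omega_n=(2n+1)\pi T$. It
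follows that $E_j=-\int_0^\infty\frac{d\omega}{2\pi}
\ln(1+\Gamma_jc/\omega)$ and, as $\Lambda\to\infty$,
\begin{equation}
z_j=\frac{\sqrt\pi\,(y_j/e)^{y_j}}{\Gamma(\frac12+y_j)},
\qquad y_j=\frac{\Gamma_j}{2\pi T}.
\label{zj}
\end{equation}
Note that $z_j$ changes from 1 to $1/\sqrt2$ as $y_j$ goes from 0 to
$\infty$.

The determinant of the second factor involves only the interval $(0,\tau)$.
The cutoff matters only in the trace
$\frac\delta2[\tau g(0)\pm\int_0^\tau g\,ds]$, through $g(0)$, and the
combination $\kappa=\frac12\delta g(0)+E_1-E_0$ has a finite limit. We
separate the trace by using $\det_2(1+A)=\det[(1+A)e^{-A}]$ and arrive at
our main result:
\begin{align}
{\cal Z}(\tau)&=z_0\,\frac{h_0d_+(\tau)+h_1d_-(\tau)}{h_0+h_1},
\label{main}\\
d_\pm(\tau)&=\exp\!\left[\kappa\tau\pm\frac\delta2\int_0^\tau\! g\,ds\right]
{\det}_2(1+\delta J_\pm).
\label{d}
\end{align}
The integral operators $J_\pm$ act on $0<v<1$, and
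\begin{align}
&J_\pm(v,v')=\frac\tau2\left[g\Big(\frac{\tau|v-v'|}{2}\Big)
\pm g\Big(\frac{\tau(v+v')}{2}\Big)\right],
\label{J}\\
&g(s)=\frac1\pi\int_0^\infty\frac{\epsilon\,d\epsilon}
{\epsilon^2+\Gamma_0^2}\,
\frac{\sinh[\epsilon(\beta/2-s)]}{\cosh(\beta\epsilon/2)},
\label{g}\\
&\frac\kappa T=y_1\ln y_1-y_0\ln y_0
-(y_1-y_0)[1+\psi(\tfrac12+y_0)],
\label{kappa}
\end{align}
where $\psi$ is the digamma function.

The function $g(s)$ is analytic for $0<{\rm Re}\,s<\beta$ and has only a
logarithmic singularity at $s=0$. The kernels (\ref{J}) are therefore square
integrable and analytic in the whole strip $0<{\rm Re}\,\tau<\beta$, and
their Fredholm series converge for every $\delta$. Thus Eq.~(\ref{main}) can
be inserted directly into Eq.~(\ref{Gi}). The same two functions $d_\pm$
serve for both junctions.

Let us check the simplest cases. At $h_1=h_0$ we get ${\cal Z}=z_0$. At
$h_1\to-h_0$ we get ${\cal Z}/z_0=1-2\Gamma_0\int_0^\tau g\,ds$. This is the
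Green's function of the local Majorana fermion, known from the theory of a
single dot \cite{Furusaki}. At $T\gg\Gamma_*$, to first order in $\Gamma_j$,
\[
{\cal Z}\simeq z_0\Big(\frac{z_1}{z_0}\Big)^{T\tau}
\left[1-\frac{(h_0-h_1)^2}{2\pi}
\int_0^\tau\! ds\,\ln\cot\frac{\pi Ts}{2}\right],
\]
which gives the leading correction to the reflectionless peaks. At any
temperature, the Cauchy--Schwarz inequality for the trace (\ref{Z}) yields
$|{\cal Z}(\frac\beta2+it)|\le\sqrt{z_0z_1}$. By Eq.~(\ref{Gi}), weak
reflection can thus never raise a peak above its height at ${\cal R}=0$.

To find the low-temperature conductance, we need the behavior of $d_\pm$ at
$T=0$ and large $\tau$. At $T=0$ they are the even and odd determinants of a
convolution on an interval of length $\tau$, with the symbol
\begin{equation}
S(\omega)=\frac{|\omega|+\Gamma_1}{|\omega|+\Gamma_0}
=\Phi(-i\omega)\Phi(i\omega).
\label{S}
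\end{equation}
The factor $\Phi(-i\omega)$ is analytic in the upper half-plane:
\begin{align}
\ln\Phi(\epsilon)&=\frac1\pi\int_0^\infty
\frac{\vartheta(\epsilon')\,d\epsilon'}{\epsilon+\epsilon'},\nonumber\\
\vartheta(\epsilon)&=\arctan\frac{\Gamma_1}{\epsilon}
-\arctan\frac{\Gamma_0}{\epsilon}.
\label{Phi}
\end{align}

We use the following exact formula \cite{BEW,BE1}. Let $S$ be a positive
even symbol, and let $\ell(s)$ and $k(s)$ be the Fourier transforms
$\int\frac{d\omega}{2\pi}e^{i\omega s}(\cdots)$ of $\ln S$ and of
$\Phi^2(-i\omega)/S$. Then the even and odd determinants equal
$e^{\tau\ell(0)/2}$ times
\begin{equation}
B\,S(0)^{\pm1/4}\det(1\pm{\cal K}),\quad
\ln B=\frac12\int_0^\infty\! s\,\ell^2(s)\,ds .
\label{BO}
\end{equation}
Here ${\cal K}$ has the kernel $k(\tau+s+s')$ on $s,s'>0$. The factor
$e^{\tau\ell(0)/2}=e^{\tau(E_0-E_1)}$ is the one already removed from
${\cal Z}$, so the expression (\ref{BO}) equals $d_\pm$.

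Both ingredients of Eq.~(\ref{BO}) can be found explicitly. Wrapping the
contour around the cut $\omega=i\epsilon$ gives
$k(s)=\int_0^\infty w(\epsilon)e^{-\epsilon s}d\epsilon$, where
\begin{equation}
w(\epsilon)=\frac{(\Gamma_0-\Gamma_1)\,\epsilon\,\Phi^2(\epsilon)}
{\pi(\epsilon^2+\Gamma_1^2)}.
\label{w}
\end{equation}
Cauchy's determinant formula then yields
$\det(1\pm{\cal K})=\sum_{m\ge0}(\pm1)^mI_m$, with $I_0=1$ and
\[
I_m=\frac1{m!}\int\prod_{n=1}^m
\frac{w(\epsilon_n)e^{-\epsilon_n\tau}d\epsilon_n}{2\epsilon_n}
\prod_{n<n'}\Big(\frac{\epsilon_n-\epsilon_{n'}}
{\epsilon_n+\epsilon_{n'}}\Big)^2 .
\]
Since $w$ has a fixed sign, $|I_m|\le|I_1|^m/m!$.

Similarly, $\ell(s)=\frac1\pi\int_0^\infty\vartheta\,e^{-\epsilon s}
d\epsilon$. In the variable $u=\ln\epsilon$, the quantity $2\pi^2\ln B$ is a
quadratic form in $\vartheta$ with the kernel
$1/[4\cosh^2\frac12(u-u')]$, whose Fourier transform is $\pi p/\sinh\pi p$.
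The $u$ derivative of each arctangent in Eq.~(\ref{Phi}) has, up to a phase,
the transform $\frac\pi2f$, where $f=1/\cosh(\pi p/2)$. Therefore
\begin{equation}
\ln B=\frac18\int_0^\infty dp\,
\frac{|f-e^{ip\rho}f|^2}{p\sinh\pi p},\qquad
\rho=\ln\frac{\Gamma_1}{\Gamma_0}.
\label{B}
\end{equation}

Now substitute Eq.~(\ref{BO}) into Eq.~(\ref{main}). The factors
$S(0)^{\pm1/4}=|h_1/h_0|^{\pm1/2}$ give the two terms weights of equal
magnitude, so that
\begin{equation}
\frac{\cal Z}{z_0}=B\times
\begin{cases}
\dfrac{1+I_2+I_4+\cdots}{\cosh(\rho/4)}, & h_0h_1>0,\\[2ex]
-\dfrac{I_1+I_3+\cdots}{\sinh(\rho/4)}, & h_0h_1<0.
\end{cases}
\label{series}
\end{equation}
These are series of the form factor type \cite{Lesage,Vasseur}. The constant
$B/\cosh(\rho/4)$ agrees with the free-fermion case of the overlap formula
of Ref.~\cite{Lukyanov}, which is an independent check of
Eq.~(\ref{identity}). Using $\Phi^2(0)=\Gamma_1/\Gamma_0$, we find
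$I_1\simeq-\sinh(\rho/2)/(\pi\tau\sqrt{\Gamma_0\Gamma_1})$ at large $\tau$.
For opposite signs this gives
\begin{equation}
\frac{\cal Z}{z_0}\simeq
\frac{2B\cosh(\rho/4)}{\pi\tau\sqrt{\Gamma_0\Gamma_1}} .
\label{opposite}
\end{equation}

The case $h_1=0$, where ${\cal Z}/z_0=d_+$, needs separate treatment because
$S(0)$ vanishes. We compare $S$ with the symbol
$\tilde S=(|\omega|+\Gamma_1)/\sqrt{\omega^2+\Gamma_0^2}$. At $\Gamma_1=0$
the even determinant of $\tilde S$, normalized in the same way, is given at
large $\tau$ by a theorem of Basor and Ehrhardt \cite{BE2}:
\begin{equation}
\tilde d_+\simeq(2\pi)^{1/4}G_B(\tfrac12)\,(\Gamma_0\tau/2)^{-1/8}.
\label{BEthm}
\end{equation}
Here $G_B$ is the Barnes function, with $G_B(\frac12)\approx0.6032$.

To find $d_+/\tilde d_+$, we apply Eq.~(\ref{BO}) to both symbols and let
$\Gamma_1\to0$. The factors $S(0)$ coincide. The weights $w$ and $\tilde w$
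stay bounded. At $\epsilon\ll\Gamma_0$ their ratio differs from 1 by terms
of order $\Gamma_1/\Gamma_0$ and
$(\epsilon/\Gamma_0)\ln(\Gamma_0/\epsilon)$. The trace norm of
${\cal K}-\tilde{\cal K}$ is at most
$\int|w-\tilde w|e^{-\epsilon\tau}d\epsilon/2\epsilon$, which in the limit
is of order $\ln(\Gamma_0\tau)/\Gamma_0\tau$. Since ${\cal K}\ge0$, the
ratio $\det(1+{\cal K})/\det(1+\tilde{\cal K})$ tends to 1 at large $\tau$.

Only $B/\tilde B$ is left. For $\tilde S$ the second arctangent in
Eq.~(\ref{Phi}) becomes a step of height $\pi/2$ at $\epsilon=\Gamma_0$. The
numerator in Eq.~(\ref{B}) is then $|1-e^{ip\rho}f|^2$, and the difference
of the two numerators is $f^2-1+2f(1-f)\cos p\rho$. The oscillating term
drops out as $\rho\to-\infty$, leaving
\[
\ln\frac{B}{\tilde B}=-\frac18\int_0^\infty
\frac{\tanh^2(\pi p/2)}{p\sinh\pi p}\,dp=-\frac{7\zeta(3)}{16\pi^2}.
\]
We conclude that at $h_1=0$
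\begin{align}
{\cal Z}/z_0&\simeq A\,(\Gamma_0\tau)^{-1/8},\label{free}\\
A&=2^{3/8}\pi^{1/4}G_B(\tfrac12)\,e^{-7\zeta(3)/16\pi^2}\approx0.987 .
\nonumber
\end{align}
The exponent is twice the known dimension $1/16$ of the operator that
changes a fixed Ising boundary condition into a free one
\cite{Cardy,Dahlhaus}.

When each $\Gamma_j$ is either much larger or much smaller than $T$, both
Hamiltonians (\ref{Hj}) are at fixed points. Then ${\cal Z}/z_0$ is the
two-point function of an operator that changes the boundary condition.
Conformal invariance gives its temperature dependence through the
replacement $1/\tau\to\pi T/\sin\pi T\tau$ \cite{AL}, and the integral in
Eq.~(\ref{Gi}) takes the same form as at ${\cal R}=0$.

For $T\ll\Gamma_0,\Gamma_1$ we have $z_0=z_1$. The junction with $h_0h_1>0$
has the conductance
\begin{equation}
{\cal G}_i=\frac{G_iB}{2\cosh(\rho/4)}
\Big(\frac{2\pi T}{\Omega}\Big)^{\gamma_i}F_{\gamma_i}(x).
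\label{Gsame}
\end{equation}
The other junction, which limits the current as $T\to0$, has
\begin{equation}
{\cal G}_i=\frac{2G_iBT\cosh(\rho/4)}{\sqrt{\Gamma_0\Gamma_1}}
\Big(\frac{2\pi T}{\Omega}\Big)^{\gamma_i}F_{\gamma_i+1}(x).
\label{Gopp}
\end{equation}
These formulas reproduce the exponents of Ref.~\cite{MGB2} and supply the
amplitudes for every asymmetry.

For $\Gamma_1\ll T\ll\Gamma_0$ we use Eq.~(\ref{free}) instead. Both
junctions now have the exponents $\gamma_i+\frac18$, and Eq.~(\ref{zj})
gives $z_1/z_0=\sqrt2$. At $\lambda=0$ the total conductance is
\begin{align}
G={}&A\,\frac{G_lG_r}{G_l+G_r}
\Big(\frac{2\pi T}{\Omega}\Big)^{1/4}
\Big(\frac{2\pi T}{\Gamma_0}\Big)^{1/8}\nonumber\\
&\times\frac{\left|\Gamma\left(\frac{19}{16}+\frac{ix}{2\pi}\right)\right|^2}
{\Gamma(\frac{19}{8})\,\big(e^{x/2}+\sqrt2\,e^{-x/2}\big)} .
\label{Gsym}
\end{align}
The peak height is proportional to $T^{3/8}{\cal R}^{-1/8}$. The peak is
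also skewed: $G(x)/G(-x)\to\sqrt2$ at large positive $x$. Its two tails thus
measure the fractional degeneracy of the state in which the spin mode is
free. If $\Gamma_0\ll T\ll\Gamma_1$, the cyclic property of the trace
(\ref{Z}) gives the same result with $\Gamma_0\to\Gamma_1$ and $x\to-x$.

This regime is the natural one for the symmetric device of
Ref.~\cite{MGB1}, $\lambda=\alpha=\phi_0=0$. There the coupling (\ref{h})
vanishes at every odd ${\cal N}$. Equation (\ref{Gsym}) and its mirror image
then describe alternate peaks at all $T\ll\Gamma_*$, and the $T^{5/4}$ law
is never reached. A small phase $\phi$ introduces the second scale
$\Gamma_1\simeq\Gamma_*\phi^2$. On cooling, the peak height then follows
three successive laws: $T^{1/4}$, $T^{3/8}$, and $T^{5/4}$. Since
$B\propto e^{|\rho|/8}$ at large $|\rho|$, Eqs.~(\ref{Gsame}) and
(\ref{Gopp}) match Eq.~(\ref{Gsym}) at $T\sim\Gamma_1$, as they should.

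Finally, we comment on reflection that is not weak. Here we rely on the
standard identification of the fixed points and not on an explicit solution.
For a symmetric device at any $0<{\cal R}<1$, the state with even ${\cal N}$
is a Fermi liquid, while the odd state flows to the two-channel Kondo fixed
point \cite{Kondo,Matveev}. The operator connecting them has dimension
$3/16$, and their degeneracies differ by the factor $\sqrt2$ \cite{AL}, in
agreement with Eq.~(\ref{Gsym}). A small detuning of the dots acts as a
boundary Ising field \cite{Sela}. Universality then implies that, well below
the Kondo temperature, our solution with $\Gamma_0\gg T,\Gamma_1$ describes
nearly symmetric dots at any transmission. Only the overall amplitude and
the value of $\Gamma_1$ depend on ${\cal R}$, and we have calculated these
only for ${\cal R}\ll1$.

In conclusion, we have found the heights and shapes of the conductance peaks
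of a strongly coupled double dot to all orders in the backscattering at the
constriction. A single formula covers all asymmetries and all temperatures
between the level spacing and the charging energy. It contains the $T^{1/4}$
and $T^{5/4}$ laws as limits and determines the crossover between them
without adjustable constants. For symmetric dots it gives a $T^{3/8}$ law,
with a peak shape from which the residual entropy $\frac12\ln2$ of the
two-channel Kondo state can be read.

\end{document}
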